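\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQp}{\mathbf{Q}_p}
\newcommand{\FFpb}{\overline{\mathbf{F}}_p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\rss}{\rho^{\mathrm{ss}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}_M}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\title{A closed formula for the Serre weights of reducible two-dimensional Galois representations}
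\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\QQp$ be finite and let $\rho\colon G_K\to\GL_2(\FFpb)$ be reducible. Steinmetz described the Serre weights of $\rho$ by means of certain subsets of an Artin--Hasse basis of Galois cohomology, and asked for a direct formula for these subsets. We give one, valid for all $p$, all $K$, all weights and all pairs of characters. We then remove the basis from the description: a weight of $\rss$ is a weight of $\rho$ exactly when $f$ canonical ramification invariants of $\rho$ lie below explicit bounds, where $f$ is the residue degree of $K$. Finally, we classify the sets of weights that occur, with no genericity hypothesis, and for $p\ge5$ we find the exact range in which the packet decomposition of Diamond--Savitt holds.
\end{abstract}

\maketitle

\section{Introduction}

The weights of the Hilbert modular forms giving rise to a fixed mod $p$ Galois representation are governed by its restrictions to the decomposition groups above $p$. To each continuous $\rho\colon G_K\to\GL_2(\FFpb)$, with $K/\QQp$ finite, the papers \cite{bdj10,blgg13} attach a set $W(\rho)$ of Serre weights. By \cite{gls15} these sets give the weights of a modular representation, for $p>2$ and under a Taylor--Wiles hypothesis. They are easy to write down when $\rho$ is semisimple. The remaining case is
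\[
\rho\sim\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix},\qquad \chi:=\chi_1\chi_2^{-1}.
\]
Here a weight $V\in W(\rss)$ lies in $W(\rho)$ if and only if the extension class $c_\rho$ lies in a subspace $L_V\subseteq H^1(G_K,\FFpb(\chi))$, which is defined using crystalline lifts.

Let $e$ and $f$ be the ramification index and residue degree of $K$, and let $k$ be its residue field. Steinmetz \cite{ste22} constructs $ef$ classes $c_\alpha$, which form a basis of $H^1(G_K,\FFpb(\chi))$ after at most two special classes are added. They are indexed by a set $W$ of pairs $\alpha=(i,x)$, where $i\in\ZZ/f\ZZ$ labels an embedding $\tau_i\colon k\to\FFpb$ and $x$ is a ramification break. His main theorem says that, apart from the special classes, $L_V$ is spanned by the $c_\alpha$ with $\alpha$ in a subset $J_V^\AH\subseteq W$. Membership in $J_V^\AH$ is defined by the solubility of an auxiliary system of equations (see Thm.~\ref{thm:ste}). The problem of finding a direct formula is left open in \cite[\S1.1]{ste22}.

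Our first result solves this problem. Each $V\in W(\rss)$ has an explicit \emph{dimension vector} $w$ in $\cD:=\{0,\dots,e\}^f$ (see Defn.~\ref{defn:w}). For $w\in\cD$ put
\[
B_i(w):=w_i+\frac{w_{i+1}}{p}+\frac{w_{i+2}}{p^2}+\cdots,\qquad J_w:=\{(i,x)\in W\mid x<B_i(w)\},
\]
where the indices in the infinite sum are read modulo $f$.

\begin{thmx}\label{thm:A}
If $V\in W(\rss)$ has dimension vector $w$, then $J_V^\AH=J_w$.
\end{thmx}

There is no hypothesis on $p$, $K$, $V$ or $\chi$, and the bounds $B_i(w)$ do not involve $\chi$.

The classes $c_\alpha$ depend on a uniformiser, but the inequalities in Theorem~\ref{thm:A} have an intrinsic meaning. Let $M$ be the maximal abelian extension of $K$ whose exponent divides the order of $\chi$. Let $\mm$ be its maximal ideal, and let $v$ be its valuation, normalised by $v(K^\times)=\ZZ$. Local class field theory turns $c_\rho$ into a homomorphism $M^\times\to\FFpb$. Writing $[a]$ for the Teichm\"uller lift, we define the \emph{partial breaks} of $\rho$ by
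\begin{equation}\label{eqn:beta}
\beta_i(\rho):=\max\Big\{v(y)\;\Big|\;y\in\mm,\ \sum_{a\in k^\times}\tau_i(a)^{-1}c_\rho(1-[a]y)\neq0\Big\},
\end{equation}
with $\max\varnothing=-\infty$. If $\rho$ is wildly ramified, the largest of them is the largest upper ramification break of $\rho$.

\begin{thmx}\label{thm:B}
Let $V\in W(\rss)$ be a non-exceptional weight with dimension vector $w$. Then
\[
V\in W(\rho)\iff\beta_i(\rho)<B_i(w)\text{ for all }i.
\]
\end{thmx}

An exceptional weight exists only when $\chi$ is cyclotomic. It is then unique, and it always lies in $W(\rho)$ (see \S\ref{subsec:weights}). For $K=\QQp$, $\chi$ cyclotomic and $w=1$, the inequality $\beta_0(\rho)<p/(p-1)$ is Serre's condition that $\rho$ be peu ramifi\'ee.

We use these results to determine which sets of weights occur. Let the \emph{packet} $P_w$ be the set of weights in $W(\rss)$ with dimension vector $w$. Write $\chi|_{I_K}=\prod_i\omega_i^{n_i}$ in terms of fundamental characters, with $0\le n_i\le p-1$ and not all $n_i$ zero.

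\begin{thmx}\label{thm:C}
Fix $\chi_1$ and $\chi_2$, and let $\rho$ run over the extensions of $\chi_2$ by $\chi_1$ that are not tr\`es ramifi\'ees.
\begin{enumerate}
\item The sets $W(\rho)$ that occur are exactly the sets
\[
\Sigma_u:=\coprod_{w\in\cD,\ J_w\supseteq J_u}P_w\qquad(u\in\cD).
\]
\item There are at most $(e+1)^f$ such sets. For $f\ge2$ equality holds if and only if $e\le n_i\le p-e$ for all $i$. For $f=1$ it holds if and only if $e-2\le n_0\le p-1-e$.
\item Suppose that $f=1$, or that $e\le n_i\le p-1$ for all $i$. Then every $W(\rho)$ has the form $\coprod_{w\ge u}P_w$ for some $u\in\cD$, where $\ge$ is the product order. For $p\ge5$ this conclusion fails for every other $\chi$.
\end{enumerate}
\end{thmx}

The restriction $p\ge5$ in the last sentence cannot be dropped (see Rem.~\ref{rem:small}).

\subsection{Brief history and outline of the paper}

For unramified $K$, Demb\'el\'e--Diamond--Roberts \cite{ddr16} introduced the Artin--Hasse basis and conjectured a combinatorial recipe for $L_V$. Their conjecture was proved by Calegari--Emerton--Gee--Mavrides \cite{cegm17}. Certain cases in which $L_V$ is a step of the ramification filtration go back to Abrashkin; see \cite[\S1]{ddr16}. The extension to arbitrary $K$ is \cite{ste22}. We take its main theorem as our starting point and need no further $p$-adic Hodge theory.

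Formulae for $J_V^\AH$ under simplifying assumptions were obtained in \cite[Ch.~7]{ste20}. For $p>2$, Bartlett--Steinmetz \cite{bs22} avoided the problem by describing $L_V$ through Kummer theory, using generators that vary with $V$. They regarded a simple general formula for $J_V^\AH$ as unlikely.

Diamond--Savitt \cite{ds15} found the decomposition into packets, and determined the possible sets of weights, when $e\le n_i\le p-1-e$ for all $i$. Steinmetz \cite{ste23} computed $J_V^\AH$ and proved the decomposition when $e\le n_i\le p-e$, a condition which forces $e\le p/2$. He showed that this range is optimal for $e=1$, and he expected his formula to hold more generally for $e=2$. Proposition~\ref{prop:generic} below confirms this expectation. We take the dimension vector from \cite{ste23}; it also appears in \cite{bs22}. Our packets are indexed by dimension, whereas those of \cite{ste23} are indexed by codimension.

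In \S\ref{sec:background} we recall the theorem of \cite{ste22}. In \S\ref{sec:formula} we prove Theorem~\ref{thm:A}. The idea is to represent each element of $J_w$ by the last member of its Frobenius orbit lying below the bounds $B_i(w)$. These representatives form intervals of lengths $w_i$, which we match with the exponents defining $J_V^\AH$. In \S\ref{sec:breaks} we deduce Theorem~\ref{thm:B} from three identities for the Artin--Hasse exponential. Theorem~\ref{thm:C} is proved in \S\ref{sec:packets}.

\section{Background and notation}\label{sec:background}

\subsection{Notation}

Put $q:=p^f$ and $\Theta:=ep/(p-1)$. Indices lie in $\ZZ/f\ZZ$, and the embeddings are numbered so that $\tau_{i+1}^p=\tau_i$. We write $\omega_i\colon I_K\to\FFpb^\times$ for the fundamental character attached to $\tau_i$, and $\omega^z:=\prod_i\omega_i^{z_i}$ for $z\in\ZZ^f$. Vectors are compared coordinatewise. The indicator vector of a set $I$ of indices is $\one_I$. We abbreviate $\one_{\{i\}}$ to $\one_i$, and we put $\one:=(1,\dots,1)$.

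For $z\in\RR^f$ define $\br z\in\RR^f$ by
\[
\br z_i:=\sum_{j\ge1}z_{i+j}p^{-j}=\frac1{q-1}\sum_{j=1}^fz_{i+j}p^{f-j}.
\]
This is the unique solution of the equations
\begin{equation}\label{eqn:shift}
p\br z_{i-1}-\br z_i=z_i.
\end{equation}
We have $\br{(p-1)\one}=\one$. If $z\ge0$ and $z\ne0$, then every $\br z_i$ is positive. For $z,z'\in\ZZ^f$ we have $\omega^z=\omega_i^{(q-1)\br z_i}$, so $\omega^z=\omega^{z'}$ if and only if $\br z-\br{z'}\in\ZZ^f$. Note also that
\begin{equation}\label{eqn:B}
B_i(w)=w_i+\br w_i=p\br w_{i-1}.
\end{equation}

Put $\Lambda_i:=\br n_i+\ZZ\subset\ZZ_{(p)}$, where $\chi|_{I_K}=\omega^n$. By \eqref{eqn:shift}, $\Lambda_i\cap p\ZZ_{(p)}=p\Lambda_{i-1}$. A \textbf{point} is a pair $(i,x)$ with $x\in\Lambda_i$ and $x>0$. It is a \textbf{root} if $x$ is a $p$-adic unit. Set $\phi(i,x):=(i+1,px)$. Every point equals $\phi^j(\alpha)$ for a unique $j\ge0$ and a unique root $\alpha$, which we call its root. Finally,
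\[
W:=\{(i,x)\text{ a root}\mid x<\Theta\}.
\]
This is the indexing set of \cite{ste22}: the element written there as $(m,k)$ is our $(i_m+kf',m/(q-1))$.

\subsection{Serre weights}\label{subsec:weights}

A Serre weight is a representation
\[
V=V_{r,\theta}:=\bigotimes_i(\det{}^{\theta_i}\otimes\mathrm{Sym}^{r_i-1}k^2)\otimes_{k,\tau_i}\FFpb,\qquad1\le r_i\le p,
\]
of $\GL_2(k)$. It determines, and is determined by, $r$ and $\omega^\theta$. Consider crystalline extensions of a lift of $\chi_2$ by a lift of $\chi_1$ with Hodge--Tate weights $\{\theta_i,\theta_i+r_i\}$ at one embedding of $K$ above each $\tau_i$, and $\{0,1\}$ at the others. (The cyclotomic character has weight $1$.) The set of classes of their reductions is $L_V$, and $W(\rho)=\{V\mid c_\rho\in L_V\}$.

Let $A_i$ be the set of integers in $[0,e-1]\cup[r_i,r_i+e-1]$. For $t\in\prod_iA_i$ we always write $s:=r+(e-1)\one-t$. Put
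\[
\cS_V:=\Big\{t\in\prod_iA_i\;\Big|\;\chi_1|_{I_K}=\omega^{\theta+s},\ \chi_2|_{I_K}=\omega^{\theta+t}\Big\}.
\]
Then $V\in W(\rss)$ if and only if $\cS_V\neq\varnothing$, and otherwise $L_V$ is empty. Assume that $\cS_V\ne\varnothing$. Write $\chi_2|_{I_K}=\omega^{\theta+m}$ with $0\le m_i\le p-1$ and $m\ne(p-1)\one$. For a set $I$ of indices define $t(I)$ by
\[
t(I)_i:=m_i+p\one_I(i-1)-\one_I(i),\qquad\text{so that}\qquad\br{t(I)}=\br m+\one_I.
\]
By \cite[Lem.~5.3.1]{gls15} there is a smallest $I$ with $t(I)\in\cS_V$. We call this $t(I)$ the \textbf{minimal element} of $\cS_V$.

\begin{defn}\label{defn:w}
Let $t$ be the minimal element of $\cS_V$. Put $\eta_i:=1$ if $t_i\ge r_i$ and $\eta_i:=0$ otherwise, and put $y_i:=t_i-\eta_ir_i\in[0,e-1]$. The \textbf{dimension vector} of $V$ is the vector $w\in\cD$ given by
\[
w_i:=e-y_i-\eta_{i+1}.
\]
\end{defn}

We call $V$ \textbf{exceptional} if $\chi$ is cyclotomic, $r=p\one$ and $\chi_2|_{I_K}=\omega^\theta$. In this case $t=0$ and $w=e\one$.

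\subsection{The Artin--Hasse basis}\label{subsec:basis}

The following is taken from \cite[\S3]{ste22}. Fix a uniformiser $\pi_K$ of $K$. Let $M=L(\pi)$, where $L/K$ is unramified of degree prime to $p$ and $\pi^{e_M}=-\pi_K$ with $e_M\mid q-1$, and assume that $\chi|_{G_M}$ is trivial. Let $l$ be the residue field of $M$. Class field theory identifies $H^1(G_K,\FFpb(\chi))$ with the space of $\Gal(M/K)$-equivariant linear maps $M^\times\otimes\FFpb\to\FFpb(\chi)$. This is the dual of the $\chi$-eigenspace $U_\chi$ of $M^\times\otimes\FFpb$.

Let $E(X):=\exp(\sum_{j\ge0}X^{p^j}/p^j)$. For $y\in\mm$ there is a linear map
\[
\varepsilon_y\colon l\otimes_{\mathbf F_p}\FFpb\to M^\times\otimes\FFpb,\qquad a\otimes b\mapsto E([a]y)\otimes b
\]
by \cite[Lem.~4.1]{ddr16}. Its source is the direct sum of the spaces $l_i:=l\otimes_{k,\tau_i}\FFpb$, each of which is the regular representation of $\Gal(L/K)$. For $j\ge1$, the map $\varepsilon_{\pi^j}$ is equivariant on $l_i$ once the action on $l_i$ is twisted by $g\mapsto\tau_i(g(\pi)/\pi)^j$. The $\chi$-eigenspace of this twist is a line if $j/e_M\in\Lambda_i$, and is zero otherwise. For $\alpha=(i,x)\in W$ the number $j=e_Mx$ is an integer, and $u_\alpha$ denotes the image of a generator of this line.

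The $u_\alpha$ form a basis of $U_\chi$, together with $u_{\mathrm{triv}}=\pi\otimes1$ if $\chi$ is trivial and an element $u_{\mathrm{cyc}}$ if $\chi$ is cyclotomic. Here $u_{\mathrm{cyc}}$ generates the line spanned by the units $z$ with $v(z-1)\ge\Theta$. The dual basis is written $c_\alpha$, $c_{\mathrm{ur}}$, $c_{\mathrm{tr}}$. For $w\in\cD$ we set
\[
L_w:=\mathrm{span}\big(\{c_\alpha\mid\alpha\in J_w\},\text{ together with $c_{\mathrm{ur}}$ if $\chi$ is trivial}\big).
\]
Then $J_{e\one}=W$. By \cite[Thm.~3.1]{ste22}, a class lies in $L_{e\one}$ if and only if it kills all units $z$ with $v(z-1)\ge\Theta$. The other classes are called \textbf{tr\`es ramifi\'ees}, and they exist only when $\chi$ is cyclotomic.

The field $M$ of the introduction has the above form for every $\pi_K$. Indeed, let $N$ be the order of $\chi$, and take $[L:K]=N$ and $e_M=\gcd(N,q-1)$. Then $L(\pi)/K$ is abelian of exponent $N$, and its degree is the order of $K^\times/(K^\times)^N$.

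\begin{thm}[{\cite[Thm.~4.16]{ste22}}]\label{thm:ste}
If $p=2$, choose $\pi_K$ as in \cite[Lem.~2.1]{wan17}. Let $V\in W(\rss)$ and let $t$ be the minimal element of $\cS_V$. Define sets of integers
\[
\cI_i:=[0,s_i-1]\ \text{ if }t_i\ge r_i,\qquad\cI_i:=\{t_i\}\cup[r_i,s_i-1]\ \text{ if }t_i<r_i.
\]
Let $J_V^\AH$ be the set of $\alpha\in W$ such that, for some $j\ge0$, the point $\phi^j(\alpha)$ is one of the pairs
\begin{equation}\label{eqn:ste}
(i,\br{s-t}_i+s_i-a),\qquad a\in\cI_i.
\end{equation}
Then $L_V$ is spanned by the $c_\alpha$ with $\alpha\in J_V^\AH$, together with $c_{\mathrm{ur}}$ if $\chi$ is trivial and $c_{\mathrm{tr}}$ if $V$ is exceptional. In the exceptional case $L_V=H^1(G_K,\FFpb(\chi))$.
\end{thm}

For comparison, the constant $\xi_i$ of \cite{ste22} is $(q-1)(\br{s-t}_i+s_i)$.

\section{A closed formula for the indexing set}\label{sec:formula}

In this section we prove Theorem~\ref{thm:A}. We first find convenient representatives for the elements of $J_w$, and then we compare them with the pairs \eqref{eqn:ste}.

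\subsection{Representatives of Frobenius orbits}

Let
\[
\cB:=\{b\in\RR^f\mid0\le b_i-b_{i+1}/p\le e\text{ for all }i\}.
\]
This is the set of vectors $B(w)$ with $w\in[0,e]^f$ real. Hence each $b\in\cB$ is either zero or satisfies $0<b_i\le\Theta$ for all $i$. For $b\in\cB$ put
\[
J(b):=\{(i,x)\in W\mid x<b_i\},\qquad\Omega(b):=\{(i,x)\mid x\in\Lambda_i,\ b_{i+1}/p\le x<b_i\}.
\]

\begin{lem}\label{lem:window}
Let $b\in\cB$ and $w\in\cD$.
\begin{enumerate}
\item Taking roots is a bijection $\Omega(b)\to J(b)$. In particular $|J_w|=\sum_iw_i$.
\item If a point $(i,x)$ satisfies $x\le B_i(w)$, then its root lies in $J_w$.
\item Let $d\in\ZZ_{\ge0}^f$ satisfy $\chi|_{I_K}=\omega^{w-d}$, and suppose that $\br d_i\le1$ whenever $w_i>0$. Then
\[
X(w,d):=\{(i,\br{w-d}_i+h)\mid h\in\ZZ,\ 1\le h\le w_i\}
\]
consists of points, and taking roots is a bijection $X(w,d)\to J_w$.
\end{enumerate}
\end{lem}

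\begin{proof}
The elements of $\Omega(b)$ are points, since $\Omega(0)$ is empty. If $px<b_{i+1}$, then $x<b_i$. So for any root $\alpha$, the terms $(i,x)$ of the sequence $\alpha,\phi(\alpha),\phi^2(\alpha),\dots$ that satisfy $x<b_i$ form a finite initial segment. This segment is non-empty exactly when $\alpha\in J(b)$, and a term lies in $\Omega(b)$ exactly when it is the last term of the segment. This gives the bijection. For $b=B(w)$, the interval defining $\Omega(b)$ is $[\br w_i,\br w_i+w_i)$, which contains $w_i$ elements of $\Lambda_i$. This proves (1).

By \eqref{eqn:B} we have $B_i(w)\in p\ZZ_{(p)}$, so no root $(i,x)$ has $x=B_i(w)$. We may therefore repeat the argument with the condition $x\le B_i(w)$. This proves (2). It also shows that the points $(i,x)$ with $\br w_i<x\le\br w_i+w_i$ map bijectively to $J_w$.

If $d=0$, then $X(w,d)$ is this last set of points. If $d\ne0$, then $0<\br d_i\le1$ whenever $w_i>0$, and so $X(w,d)=\Omega(B(w))$. This proves (3).
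\end{proof}

\subsection{The minimal element}

We need a slightly more precise form of the minimality results of \cite[\S5.3]{gls15}.

\begin{lem}\label{lem:min}
Let $t=t(I)$ be the minimal element of $\cS_V$.
\begin{enumerate}
\item We have $\br t\le\br{t'}$ for all $t'\in\cS_V$.
\item If $i\in I$, then $t_i+1\notin A_i$.
\item We have $i\in I$ if and only if there is a $j\ge0$ such that $m_{i-j}\notin A_{i-j}$ and $m_{i-h}+p\notin A_{i-h}$ for $0\le h<j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $r_i\le p$, we have
\begin{equation}\label{eqn:minusp}
a\in A_i,\ a\ge p\ \Longrightarrow\ a-p\in A_i.
\end{equation}
Hence the operator $\Phi(I'):=\{i\mid m_i+p\one_{I'}(i-1)\notin A_i\}$ preserves inclusions. The set $I_0:=\bigcup_j\Phi^j(\varnothing)$ is fixed by $\Phi$, and it is contained in every $I'$ with $\Phi(I')\subseteq I'$.

Let $t'\in\cS_V$. The vector $N:=\br{t'}-\br m$ is integral, and it is non-negative because $\br m_i<1$. We have $t_i'=m_i+pN_{i-1}-N_i$. Put $I':=\{i\mid N_i>0\}$. If $i\notin I'$, then $m_i+pN_{i-1}\in A_i$, so $i\notin\Phi(I')$ by \eqref{eqn:minusp}. Thus $I_0\subseteq I'$, which gives $\br{t(I_0)}\le\br{t'}$. Taking $t'=t$, we find $I_0\subseteq I$.

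We claim that $t(I_0)\in\cS_V$. If $i\notin I_0=\Phi(I_0)$, then $t(I_0)_i\in A_i$ by the definition of $\Phi$. If $i\in I_0$, then $t(I_0)_i+1$ is a non-negative integer outside $A_i$, so $t(I_0)_i\ge0$. In this case $t(I_0)_i$ equals $t_i$ or $t_i-p$, so it lies in $A_i$ by \eqref{eqn:minusp}. This proves the claim. Therefore $I=I_0$, and all three statements follow.
\end{proof}

Part (3) allows the dimension vector to be read off directly from $m$ and $r$. Next we define
\begin{equation}\label{eqn:d}
d_i:=t_i+(1-\eta_i)(p-r_i)\ge0.
\end{equation}
Substituting the definitions gives $(s_i-t_i)-(w_i-d_i)=p(1-\eta_i)-(1-\eta_{i+1})$. By \eqref{eqn:shift}, this means that
\begin{equation}\label{eqn:st}
\br{s-t}_i=\br{w-d}_i+1-\eta_{i+1}.
\end{equation}
In particular $\chi|_{I_K}=\omega^{w-d}$.

\begin{lem}\label{lem:key}
If $w_i>0$, then $i\notin I$ and $\br d_i\le1$.
\end{lem}

\begin{proof}
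If $i\in I$, then $t_i+1\ne r_i$ by Lemma~\ref{lem:min}(2). Consequently
\begin{equation}\label{eqn:eta0}
\eta_i=0\ \Longrightarrow\ t_i\le d_i\le p-1-\one_I(i).
\end{equation}
If $\eta_i=1$, then $d_i=t(I)_i$. In both cases $d_i\le p-1+p\one_I(i-1)-\one_I(i)$, and hence $\br d\le\one+\one_I$.

It remains to show that $w_i=0$ for $i\in I$. As $t_i+1\notin A_i$, we have $y_i=e-1$. Moreover $t_{i+1}\ge p-\one_I(i+1)$, so $\eta_{i+1}=1$ by \eqref{eqn:eta0}. Thus $w_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemmas~\ref{lem:key} and~\ref{lem:window}(3), the roots of the points of $X(w,d)$ form the set $J_w$. We compare these points with the pairs \eqref{eqn:ste}.

As $a$ runs over $[(1-\eta_i)r_i,s_i-1]$, the number $s_i-a$ runs over $[1,e-1-y_i]$. By \eqref{eqn:st}, the corresponding pairs are
\[
(i,\br{w-d}_i+h),\qquad2-\eta_{i+1}\le h\le w_i.
\]
These are all the points of $X(w,d)$ except those with $h=1$ and $\eta_{i+1}=0$. The remaining pairs in \eqref{eqn:ste} come from $a=t_{i+1}\in\cI_{i+1}$, one for each $i$ with $\eta_{i+1}=0$. By \eqref{eqn:shift} and \eqref{eqn:st}, such a pair is
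\[
(i+1,p\br{s-t}_i)=\phi(i,\br{w-d}_i+1).
\]
So the pairs \eqref{eqn:ste} are points, and they have the same roots as the points of $X(w,d)$.
\end{proof}

\begin{rem}
In terms of the integers $(q-1)x$ used in \cite{ste22}, the inequality defining $J_w$ is
\[
(q-1)x<w_ip^f+w_{i+1}p^{f-1}+\dots+w_{i+f-1}p.
\]
For example, let $p=3$, $e=f=2$, $r=(3,3)$ and $m=(2,0)$. Then $t=(1,3)$ and $w=(0,2)$, and $W$ consists of the pairs $(i,x)$ with $8x\in\{4,20\}$. The bounds on $8x$ are $6$ for $i=0$ and $18$ for $i=1$, so $J_V^\AH=\{(0,\frac12),(1,\frac12)\}$. Thus $w_i$ need not be the number of elements of $J_V^\AH$ with first coordinate $i$.
\end{rem}

\section{Serre weights and partial breaks}\label{sec:breaks}

In this section we describe $L_w$ without reference to a basis. For unramified $K$, a direct proof that the explicit subspaces are independent of the uniformiser is given in \cite{ddr16}, also by means of identities for the Artin--Hasse exponential.

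\subsection{Three identities}

Let $M$ be as in \S\ref{subsec:basis}, and write $M^\times\otimes\FFpb$ additively. For $y\in\mm$ let $E_i(y)$ be the image under $\varepsilon_y$ of the identity element of the factor $l_i$. These elements are characterised by
\begin{equation}\label{eqn:Ei}
E([a]y)\otimes1=\sum_i\tau_i(a)E_i(y)\qquad\text{for all }a\in k.
\end{equation}
For $j\ge1$, the elements $E_i([\lambda]\pi^j)$ with $\lambda\in l$ span $\varepsilon_{\pi^j}(l_i)$. We also put
\[
R_i(y):=\sum_{a\in k^\times}(1-[a]y)\otimes\tau_i(a)^{-1}.
\]
Units sufficiently close to $1$ are $p$-th powers, so all the sums below are finite.

\begin{lem}\label{lem:identities}
There are homogeneous polynomials $S_h\in\ZZ[Y,Z]$ of degree $p^h$, and integers $\gamma_h\in p\ZZ$, such that for all $y,z\in\mm$ we have
\begin{align}
R_i(y)&=\sum_{h=0}^{f-1}\ \sum_{\substack{j\ge1,\ p\nmid j\\ j\equiv p^h\bmod(q-1)}}j^{-1}E_{i+h}(y^j),\label{eqn:R}\\
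E_i(y+z)&=E_i(y)+E_i(z)+\sum_{h\ge1}E_{i+h}(S_h(y,z)),\label{eqn:add}\\
E_i(z^p)&=\sum_{h\ge0}E_{i-1+h}(\gamma_hz^{p^h}).\label{eqn:frob}
\end{align}
\end{lem}

\begin{proof}
Comparing logarithms gives $1-X=\prod_{p\nmid j}E(X^j)^{-1/j}$. Substitute $X=[a]y$ and apply \eqref{eqn:Ei}. The sum $\sum_{a\in k^\times}\tau_{i+h}(a)^j\tau_i(a)^{-1}$ equals $-1$ if $j\equiv p^h\bmod(q-1)$ and is zero otherwise. This gives \eqref{eqn:R}.

If a Witt vector $(x_0,x_1,\dots)$ has ghost components $x^{(j)}$, then formally
\[
\prod_hE(x_hX^{p^h})=\exp\Big(\sum_jx^{(j)}X^{p^j}/p^j\Big).
\]
Apply this to the Witt vector $[Y+Z]-[Y]-[Z]=(0,S_1,S_2,\dots)$ over $\ZZ[Y,Z]$. We obtain
\[
E(Y+Z)=E(Y)E(Z)\prod_{h\ge1}E(S_h(Y,Z)).
\]
Next apply it to $(\gamma_0,\gamma_1,\dots):=(0,1,0,\dots)-p$ over $\ZZ$. This vector has ghost components $(-p,0,0,\dots)$. It vanishes in the Witt vectors of $\mathbf F_p$, so $\gamma_h\in p\ZZ$. We obtain
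\[
E(Z^p)=E(Z)^p\exp(-pZ)=E(Z)^p\prod_{h\ge0}E(\gamma_hZ^{p^h}).
\]
These are identities of power series over $\ZZ_p$, so we may substitute $Y=[a]y$ and $Z=[a]z$. Now apply \eqref{eqn:Ei} and compare the coefficients of $\tau_i(a)$ in the first identity and of $\tau_{i-1}(a)$ in the second. This gives \eqref{eqn:add} and \eqref{eqn:frob}.
\end{proof}

\subsection{An intrinsic description of \texorpdfstring{$L_w$}{Lw}}

\begin{thm}\label{thm:intrinsic}
Let $w\in\cD$. A class $c$ lies in $L_w$ if and only if $c(R_i(y))=0$ for all $i$ and all $y\in\mm$ with $v(y)\ge B_i(w)$.
\end{thm}

\begin{proof}
Write $B_i=B_i(w)$, and call a pair $(i,y)$ with $y\in\mm$ \emph{deep} if $v(y)\ge B_i$. We will use the inequalities
\[
B_{i+h}\le p^hB_i\quad(h\ge0),\qquad B_{i-1}\le e+B_i/p,\qquad B_i\le\Theta.
\]
Every term of \eqref{eqn:R} has $j\ge p^h$. So if $(i,y)$ is deep, then $R_i(y)-E_i(y)$ is a combination of elements $E_{i'}(y')$ with $(i',y')$ deep and $v(y')>v(y)$. By descending induction on the valuation, the condition in the theorem is equivalent to
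\begin{equation}\label{eqn:deep}
c(E_i(y))=0\quad\text{for all deep pairs }(i,y).
\end{equation}

Suppose that \eqref{eqn:deep} holds. Every unit $z$ with $v(z-1)\ge\Theta$ is of the form $E(y)$ with $v(y)\ge\Theta$, so $c$ kills it by \eqref{eqn:Ei}. Thus $c\in L_{e\one}$. If $\alpha=(i,x)\in W\setminus J_w$, then $u_\alpha$ is a combination of the elements $E_i([\lambda]\pi^{e_Mx})$, which come from deep pairs. So $c(u_\alpha)=0$, and hence $c\in L_w$.

Conversely, let $c\in L_w$. We prove \eqref{eqn:deep} by descending induction on $x:=v(y)$. It holds for $x\ge\Theta$, because $c\in L_{e\one}$. Let $(i,y)$ be deep with $x<\Theta$, and write $y=[\lambda]\pi^j+z$ with $j=e_Mx$ and $v(z)>x$. By \eqref{eqn:add}, the difference $E_i(y)-E_i([\lambda]\pi^j)$ is a sum of terms coming from deep pairs of larger valuation. So we may assume that $y=[\lambda]\pi^j$.

If $p\mid j$, then $y$ is a $p$-th power and we apply \eqref{eqn:frob}. The argument of the term with $h=0$ has valuation at least $e+x/p$. This is at least $B_{i-1}$, and it exceeds $x$ because $x<\Theta$. The argument of a term with $h\ge1$ has valuation greater than $p^{h-1}x$, which is at least $\max(x,B_{i-1+h})$. So $c$ kills every term, by induction.

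If $p\nmid j$, then $E_i(y)$ lies in the Galois stable subspace $\varepsilon_{\pi^j}(l_i)$. The $\chi$-eigenspace of this subspace is zero unless $\alpha=(i,x)$ lies in $W$, in which case it is spanned by $u_\alpha$. Since $x\ge B_i$, we then have $\alpha\notin J_w$ and $c(u_\alpha)=0$. In both cases $c$ kills the whole subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $M$ as in the introduction. Theorems~\ref{thm:ste} and~\ref{thm:A} give $L_V=L_w$. The sum in \eqref{eqn:beta} is $c_\rho(R_i(y))$, so the result follows from Theorem~\ref{thm:intrinsic}.
\end{proof}

\begin{rem}
Let $b>0$. By \eqref{eqn:Ei} and \eqref{eqn:R}, the elements $R_i(y)$ with $v(y)\ge b$ and $i$ arbitrary have the same span as the units $z$ with $v(z-1)\ge b$. These units correspond to the ramification group $G_K^b$. Hence $\rho(G_K^b)=1$ if and only if $\beta_i(\rho)<b$ for all $i$. This justifies the description of $\max_i\beta_i(\rho)$ in the introduction.
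\end{rem}

\section{The possible sets of Serre weights}\label{sec:packets}

In this section we prove Theorem~\ref{thm:C}. By Theorem~\ref{thm:ste}, a tr\`es ramifi\'ee representation has only the exceptional weight, so nothing is lost by excluding such representations.

\subsection{The lattice of subspaces}

\begin{prop}\label{prop:lattice}
For $b\in\cB$ we have $J(b)=J_w$, where $w_i:=|\Lambda_i\cap[b_{i+1}/p,b_i)|$. Consequently the family $\{J_w\mid w\in\cD\}$ is closed under unions and intersections, and the $L_w$ form a distributive lattice of subspaces.
\end{prop}

\begin{proof}
The intervals have length at most $e$, so $w\in\cD$. Let $a_i$ be the least element of $\Lambda_i$ with $a_i\ge b_{i+1}/p$. Then $a_i+w_i$ is the least element of $\Lambda_i$ that is at least $b_i$. Now $pa_{i-1}\in\Lambda_i$ and $pa_{i-1}-p<b_i\le pa_{i-1}$. Therefore
\[
d_i:=a_i+w_i-pa_{i-1}+p-1
\]
is an integer in $[0,p-1]$. By \eqref{eqn:shift} we have $\br{w-d}_i=a_i-1$. So $\chi|_{I_K}=\omega^{w-d}$ and $X(w,d)=\Omega(b)$, and Lemma~\ref{lem:window} gives $J(b)=J_w$.

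The set $\cB$ is closed under coordinatewise maxima and minima, and $b\mapsto J(b)$ turns these into unions and intersections. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $c_\rho\in L_{e\one}$. By Theorems~\ref{thm:ste} and~\ref{thm:A}, the set $W(\rho)$ is the union of the $P_w$ with $c_\rho\in L_w$. The intersection of the corresponding sets $J_w$ is some $J_u$, by Proposition~\ref{prop:lattice}. Then $c_\rho\in L_w$ if and only if $J_w\supseteq J_u$, so $W(\rho)=\Sigma_u$. Conversely, $\Sigma_u$ is the set of weights of the class $\sum_{\alpha\in J_u}c_\alpha$.
\end{proof}

Clearly $u\le w$ implies $J_u\subseteq J_w$. For $f=1$ the converse holds, because $|J_w|=w_0$. For larger $f$ we have the following.

\begin{prop}\label{prop:generic}
If $e\le n_i\le p-1$ for all $i$, then
\[
J_w=\{(i,\br n_i+h)\mid h\in\ZZ,\ 0\le h<w_i\},
\]
and so $J_u\subseteq J_w$ if and only if $u\le w$. If $f\ge2$ and some $n_i<e$, then $w\mapsto J_w$ is not injective.
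\end{prop}

\begin{proof}
In the first case $d:=(p-1)\one+w-n$ has entries in $[0,p-1]$, and $X(w,d)$ is the displayed set. Its elements are roots, because $\br n_i+h=p\br n_{i-1}-(n_i-h)$ with $1\le n_i-h\le p-1$. Now apply Lemma~\ref{lem:window}(3).

In the second case we may assume that $n_1<e$. Let $\alpha$ be the root of $(0,\br n_0)$. We have $\br n_0\le1\le B_0(\one_0)$ and $\br n_0\le(n_1+1)/p\le B_0(e\one_1)$. So $\alpha$ lies in both $J_{\one_0}$ and $J_{e\one_1}$. Let $j\ge1$ be least with $\alpha\in J_{j\one_1}$. By counting elements, $J_{j\one_1}$ and $J_{(j-1)\one_1+\one_0}$ both equal $J_{(j-1)\one_1}\cup\{\alpha\}$.
\end{proof}

\subsection{The weights in a packet}

Packets can be empty, so statements about the sets $J_w$ do not immediately give statements about weights. We therefore parametrise the packets. It is convenient to use the codimension vector $\kappa:=e\one-w$ and the character $\psi:=\omega^{e\one}\chi^{-1}|_{I_K}$. We say that $\kappa$ \textbf{occurs} if $P_{e\one-\kappa}\ne\varnothing$.

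\begin{defn}
A \textbf{datum} for $\kappa\in\cD$ is a pair $(\eta,g)\in\{0,1\}^f\times\{0,\dots,p-1\}^f$ such that
\[
y_i:=\kappa_i-\eta_{i+1}\in[0,e-1]\text{ for all }i,\qquad\text{and}\qquad\omega^{\kappa+d}=\psi\ \text{ for }d:=y+\eta+g.
\]
Given a datum, put $(r_i,t_i):=(p-g_i,y_i)$ if $\eta_i=0$, and $(r_i,t_i):=(g_i+1,d_i)$ if $\eta_i=1$. Choose $\theta$ with $\chi_2|_{I_K}=\omega^{\theta+t}$. The datum is \textbf{reduced} if $\br d_i\le1$ whenever $\kappa_i<e$, and $\br t_i<1$ for at least one $i$.
\end{defn}

For a given $\eta$, finding $g$ amounts to expanding a residue class modulo $q-1$ in base $p$.

\begin{prop}\label{prop:packet}
The map $(\eta,g)\mapsto V_{r,\theta}$ is an injection from the set of reduced data for $\kappa=e\one-w$ into $P_w$. It is a bijection if $w\ne0$.
\end{prop}

\begin{proof}
Take a reduced datum and put $V=V_{r,\theta}$. We have $t_i=y_i+\eta_ir_i\in A_i$, and \eqref{eqn:d} holds. Hence so does \eqref{eqn:st}, which gives $\omega^{s-t}=\omega^{w-d}=\chi|_{I_K}$. Thus $t\in\cS_V$.

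If $\eta_i=1$, then $t_i\ge r_i$. If $\eta_i=0$, then $\kappa_{i-1}=y_{i-1}<e$, and so
\begin{equation}\label{eqn:red}
d_i+\br d_i=p\br d_{i-1}\le p.
\end{equation}
This forces $d_i\le p-1$, that is, $t_i<r_i$.

Next we show that $t$ equals the minimal element $t'$ of $\cS_V$. By Lemma~\ref{lem:min}(1), the integral vector $N:=\br t-\br{t'}$ is non-negative. It vanishes at any index where $\br t_i<1$. So if $N\ne0$, there is an $i$ with $N_{i-1}=0<N_i$. Then $t_i'=t_i+N_i>0$, and therefore
\[
\br d_i\ge\br t_i=N_i+\br{t'}_i>N_i\ge1.
\]
As the datum is reduced, $\kappa_i=e$, and so $y_i=e-1$. Since $t_i+N_i\in A_i$, we must have $\eta_i=0$ and $t_i+N_i\ge r_i$. But then $d_i+\br d_i>t_i+p-r_i+N_i\ge p$, contradicting \eqref{eqn:red}. So $t=t'$. It follows that $V\in P_w$, and that $V$ determines $\eta$ and $g$.

Conversely, let $V\in P_w$ with $w\ne0$. Take $t$, $\eta$ and $y$ from Definition~\ref{defn:w}. Put $g_i=p-r_i$ if $\eta_i=0$, and $g_i=r_i-1$ if $\eta_i=1$. This is a datum giving rise to $V$, and its vector $d$ is that of \eqref{eqn:d}. If $w_i>0$, then Lemma~\ref{lem:key} gives $\br d_i\le1$ and $\br t_i=\br m_i<1$. So the datum is reduced.
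\end{proof}

The packet $P_0$ contributes to $W(\rho)$ only when $c_\rho$ is unramified, and in that case $W(\rho)=W(\rss)$.

For $\kappa\in\cD$, let $\delta(\kappa)$ be the unique vector in $\{0,\dots,p-1\}^f\setminus\{(p-1)\one\}$ with $\omega^{\kappa+\delta(\kappa)}=\psi$.

\begin{lem}\label{lem:occurs}
Let $\kappa\in\cD$ and $\delta=\delta(\kappa)$. Suppose that $\eta\in\{0,1\}^f$ satisfies
\[
0\le\kappa_i-\eta_{i+1}\le\delta_i-\eta_i\ \text{ for all }i,\qquad\kappa_{i_0}-\eta_{i_0+1}<e\ \text{ for some }i_0.
\]
Then $\kappa$ occurs.
\end{lem}

\begin{proof}
Put $y_i=\kappa_i-\eta_{i+1}$ and $g=\delta-y-\eta$, so that $d=\delta$. This is a datum except that some $y_i$ may equal $e$. Call such indices bad. They satisfy $\kappa_i=e$ and $\eta_{i+1}=0$.

Run through $i=i_0-1,i_0-2,\dots,i_0-f+1$. At each bad $i$, replace $\eta_{i+1}$ by $1$, so that $y_i$ becomes $e-1$, and modify $g$ as follows.
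\begin{itemize}
\item If $g_{i+1}>0$, decrease $g_{i+1}$ by one and increase $g_i$ by one. This leaves $d$ unchanged. It is allowed because $g_i$ has not been modified before, so that $g_i\le p-1-e$.
\item If $g_{i+1}=0$, replace it by $p-1$. This adds $p\one_{i+1}-\one_i$ to $d$, and hence adds $\one_i$ to $\br d$.
\end{itemize}
The result is a datum with $\br t_i\le\br d_i=\br\delta_i<1$ at every index that was not bad. So it is reduced, and Proposition~\ref{prop:packet} applies.
\end{proof}

\subsection{The optimal genericity conditions}

Write $\psi=\omega^\nu$ with $0\le\nu_i\le p-1$ and $\nu\ne0$. All the $n_i$ lie in $[e,p-1]$ if and only if all the $\nu_i$ do, and in that case $\nu_i=p-1+e-n_i$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
The upper bound follows from part (1), and equality means that $u\mapsto\Sigma_u$ is injective. By Proposition~\ref{prop:generic} we may assume that $f=1$ or that all $n_i\ge e$. Then $\Sigma_u=\coprod_{w\ge u}P_w$.

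We claim that equality holds if and only if $j\one_i$ occurs for all $i$ and all $1\le j\le e$. Put $w=e\one-j\one_i$. If $P_w$ is empty, then $\Sigma_w=\Sigma_{w+\one_i}$. If $P_w$ is non-empty, then $P_w\subseteq\Sigma_u$ if and only if $u_i\le e-j$. The claim follows.

Let $f\ge2$. Then $\delta(j\one_i)=\nu-j\one_i$, and the condition $n_i\le p-e$ says that $\nu_i\ge2e-1$. If it holds, then $j\one_i$ occurs by Lemma~\ref{lem:occurs} with $\eta=\one_{i+1}$. Conversely, suppose that $\kappa=e\one_i$ occurs, and take a reduced datum for it. Then $d_i\ge y_i=e-1$. All entries of $\br{\delta(\kappa)}$ lie strictly between $0$ and $1$. So the integral vector $N=\br d-\br{\delta(\kappa)}$ is non-negative, and $N_{i-1}=0$ because $\br d_{i-1}\le1$. Hence $e-1\le d_i=\nu_i-e-N_i$, which gives $\nu_i\ge2e-1$.

Let $f=1$, and drop the indices. A weight in $P_0$ has $t=r+e-1$ and $s=0$, so $m=p-1-n$. By minimality, either $m=t$ or $m\notin A$, and in both cases $m\ge e$. Conversely, if $p-1-n\ge e$, then $t=m=p-1-n$ and $r=t-e+1$ give a weight in $P_0$. Thus $P_0\ne\varnothing$ if and only if $n\le p-1-e$, which we now assume.

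For $0<w<e$, Proposition~\ref{prop:packet} shows that $P_w\ne\varnothing$ if and only if there is a $d\equiv w-n\bmod(p-1)$ with $e-w\le d\le p-1$; for sufficiency take $\eta=0$. If $w\le n$, then $d=p-1+w-n$ works. If $n<w<e$, the only candidate is $d=w-n$, and the condition is $2w\ge e+n$. This holds for all such $w$ if and only if $n\ge e-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
The first assertion follows from part (1) and Proposition~\ref{prop:generic}. For the second, let $p\ge5$ and $f\ge2$, and suppose that $h:=\min_i\nu_i<e$.

Let $J_\kappa^\psi$ denote the set $J_\kappa$ formed with $\psi$ in place of $\chi|_{I_K}$. Since $\Theta=e+\br{e\one}_i\in p\ZZ_{(p)}$, the map $(i,x)\mapsto(i,\Theta-x)$ identifies $W\setminus J_{e\one-\kappa}$ with $J_\kappa^\psi$. We will find $\kappa,\kappa'\in\cD$ with disjoint supports such that
\begin{equation}\label{eqn:triple}
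\kappa,\ \kappa'\text{ and }\kappa+\kappa'\text{ occur},\qquad J_\kappa^\psi\cap J_{\kappa'}^\psi\ne\varnothing.
\end{equation}
To see that this suffices, let $c_\rho$ be the sum of the $c_\alpha$ over $\alpha\in J_{e\one-\kappa}\cap J_{e\one-\kappa'}$. By \eqref{eqn:triple} and Lemma~\ref{lem:window}(1), this intersection has more elements than $J_{e\one-\kappa-\kappa'}$. So $W(\rho)$ contains $P_{e\one-\kappa}$ and $P_{e\one-\kappa'}$, but it does not meet $P_{e\one-\kappa-\kappa'}$. All three packets are non-empty, and the third index is the minimum of the first two. Hence $W(\rho)$ is not of the form $\coprod_{w\ge u}P_w$.

Shift the indices so that $\nu_1=h$ and $\nu_0\ge1$.

\emph{Case 1: $f=2$ or $(\nu_0,\nu_1)\ne(1,0)$.} Take $\kappa=(h+1)\one_1$ and $\kappa'=\one_0$. We have $\br\nu_0\le(h+1)/p\le B_0(\kappa)$ and $\br\nu_0\le1\le B_0(\kappa')$. So the root of $(0,\br\nu_0)$ lies in $J_\kappa^\psi\cap J_{\kappa'}^\psi$, by Lemma~\ref{lem:window}(2). We compute
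\begin{gather*}
\delta(\kappa')=\nu-\one_0,\qquad\delta(\kappa)=\nu-\one_0+(p-1-h)\one_1,\\
\delta(\kappa+\kappa')=\begin{cases}\delta(\kappa)-\one_0&\text{if }\nu_0\ge2,\\ \delta(\kappa)+(p-1)\one_0-\one_{-1}&\text{if }\nu_0=1.\end{cases}
\end{gather*}
Since $p\ge5$ and all $\nu_i\ge h$, the following choices of $\eta$ satisfy the inequalities of Lemma~\ref{lem:occurs}, with one exception treated below.
\[
\begin{array}{c|cccc}
&h=0&h=1,2&h=3&h\ge4\\\hline
\kappa'&0&\one_1&\one_1&\one_1\\
\kappa&0&0&0&\one_2\\
\kappa+\kappa'&\one_1&\one_1&0&\one_2
\end{array}
\]
The exception is the top left entry when $f=2$ and $\nu=(1,0)$. There $\eta=\one_1$ and $g=(p-1,p-2)$ form a datum for $\kappa'$, with $d=(p-1,p-1)$ and $t=(0,p-1)$. This datum is reduced, so $\kappa'$ still occurs.

\emph{Case 2: $f\ge3$ and $(\nu_0,\nu_1)=(1,0)$.} Take $\kappa=\one_0+\one_1$ and $\kappa'=\one_{-1}$. Now $\br\nu_{-1}\le p^{-1}+p^{-2}$, which is at most both $B_{-1}(\kappa)$ and $B_{-1}(\kappa')$. So the root of $(-1,\br\nu_{-1})$ lies in $J_\kappa^\psi\cap J_{\kappa'}^\psi$.

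Write $(q-1)\br\nu_1=\nu_1+p\nu_0+p^2\nu_{-1}+\cdots=p+p^2N$ with $N\ge0$. For $\kappa'$, $\kappa$ and $\kappa+\kappa'$ respectively, the entries $\delta_1,\delta_0,\delta_{-1},\dots$ are the base $p$ digits of the least non-negative residue modulo $q-1$ of
\[
p+p^2(N-1),\qquad p^2N-1,\qquad p^2(N-1)-1.
\]
For $\kappa'$ we get $\delta_0=1$ if $N\ge1$, and $\delta_{-1}=p-1$ if $N=0$. Lemma~\ref{lem:occurs} applies with $\eta=\one_0$ in the first case and $\eta=0$ in the second. The other two residues are congruent to $-1$ or $-2$ modulo $p^2$, so $\delta_0=p-1$ and $\delta_1\ge p-2$. The lemma then applies with $\eta=0$ for $\kappa$, and with $\eta=\one_0$ for $\kappa+\kappa'$. This proves \eqref{eqn:triple}.
\end{proof}

\begin{rem}\label{rem:small}
The last assertion of Theorem~\ref{thm:C}(3) is false for $p=2,3$. Take $f=2$, $e\ge p$ and $\chi$ cyclotomic, so that $\psi$ is trivial and $t=m$ for every weight. The weights correspond to the solutions of $\omega^{2m}=\omega^{r-\one}$. Listing them, one finds that the vectors $\kappa$ which occur are $0,\one_0,\one_1$ for $p=2$, and $0,\one_0,\one_1,\one,3\one_0,3\one_1$ for $p=3$. We have $J^\psi_{\one_i}=\{(i,1)\}$. For $p=3$ we also have $J^\psi_\one=\{(0,1),(1,1)\}$ and $J^\psi_{3\one_i}=\{(0,1),(1,1),(i,2)\}$. So for each root $\alpha$, the occurring $\kappa$ with $\alpha\notin J_\kappa^\psi$ are exactly those below some fixed vector. It follows that every $\Sigma_u$ has the form $\coprod_{w\ge u'}P_w$, although all $n_i<e$.
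\end{rem}

\begin{thebibliography}{CEGM17}

\bibitem[BLGG13]{blgg13} T.~Barnet-Lamb, T.~Gee and D.~Geraghty, \emph{Serre weights for rank two unitary groups}, Math. Ann. \textbf{356} (2013).

\bibitem[BS22]{bs22} R.~Bartlett and M.~F.~A.~Steinmetz, \emph{Explicit Serre weights for $\GL_2$ via Kummer theory}, arXiv:2207.00402.

\bibitem[BDJ10]{bdj10} K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010).

\bibitem[CEGM17]{cegm17} F.~Calegari, M.~Emerton, T.~Gee and L.~Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. \textbf{153} (2017).

\bibitem[DDR16]{ddr16} L.~Demb\'el\'e, F.~Diamond and D.~P.~Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[DS15]{ds15} F.~Diamond and D.~Savitt, \emph{Serre weights for locally reducible two-dimensional Galois representations}, J. Inst. Math. Jussieu \textbf{14} (2015).

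\bibitem[GLS15]{gls15} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015).

\bibitem[Ste20]{ste20} M.~F.~A.~Steinmetz, Ph.D. thesis, 2020.

\bibitem[Ste22]{ste22} M.~F.~A.~Steinmetz, \emph{Explicit Serre weights for two-dimensional Galois representations over a ramified base}, Trans. Amer. Math. Soc. \textbf{375} (2022), 8739--8767.

\bibitem[Ste23]{ste23} M.~F.~A.~Steinmetz, \emph{Packets of Serre weights for generic locally reducible two-dimensional Galois representations}, arXiv:2301.09720.

\bibitem[Wan17]{wan17} X.~Wang, \emph{Weight elimination in two dimensions when $p=2$}, arXiv preprint, 2017.

\end{thebibliography}

\end{document}
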